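# Homotopy Operators of Optimal Order for Continuous and Discrete Divergences

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an explicit formula that splits a smooth differential function into a total divergence and a canonical remainder. There may be any number of independent variables, each continuous or discrete. The standard homotopy operator can double the order of its input. The new flux never exceeds the order of the input in any independent variable, and the remainder has the least possible order in all independent variables at once.

For a divergence in continuous variables, we prove that the flux can also be given the least possible total order without losing these bounds. For remainders this is impossible.

On lattices the formula uses only shifts and substitutions. A variant of it inverts rational divergences in any dimension and returns rational fluxes.

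## 1 Introduction

This paper concerns the last step in the symbolic computation of a conservation law: given a differential function $f$, find a flux $\mathbf F$ with $f=\operatorname{Div}\mathbf F$.

Hereman et al. [1] turned the homotopy operator of the variational complex [2] into calculus formulas for up to three continuous variables and for one discrete variable. In several dimensions the resulting fluxes contain superfluous curls. Poole and Hereman [3] sped up the formulas and removed curls from polynomial fluxes by linear algebra. Hydon [4] integrates one variable at a time with partial Euler operators. His procedure typically gives concise fluxes, but it depends on a heuristic ranking and may require re-ranking. A homotopy integral for several discrete variables is given in [5].

Three questions guide what follows.

(i) *How low can the orders of the flux be?* A divergence of total order $k$ has a flux of total order at most $k$ [6]; see also [7, 8, 9]. This does not control the separate variables. For instance, it allows time derivatives in a density when $f$ is of first order in time. Suppose that $f$ has order $k_j$ in $x_j$. Theorem 1 gives a formula for a flux whose component $F_i$ has order at most $k_i-1$ in $x_i$ and at most $k_j$ in every other $x_j$. Theorem 2 achieves these bounds together with the least possible total order.

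(ii) *If $f$ is not a divergence, how much of it can be integrated?* Reductions with respect to a single derivation are given in [10, 11, 12]. In several variables, a variational equation need not have a Lagrangian of half its total order [7]. Racskó [13] proved that half the order can be reached in one distinguished variable. Theorem 1 reaches it in all variables simultaneously, with a remainder that depends only on the class of $f$ modulo divergences.

(iii) *Is an integral needed on a lattice?* It is not. Theorem 3 also covers rational functions that are singular at the origin or homogeneous of degree zero, for which scaling homotopies break down.

Combining commuting one-dimensional homotopies is a standard device in homological algebra. Our task is to find one-dimensional operators that preserve orders and also commute with the other total derivatives. For the total order we add a multihomogeneous form of the division lemma of de Rham and Saito [14].

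## 2 Examples of Total Divergences

**Example 1**: For the divergence
$$f=u_xv_y-u_{2x}v_y-u_yv_x+u_{xy}v_x,$$
the flux computed in [1] has 11 terms.

**Example 2**: Let $f=D_y(u_{kx}v_{kx})$ with $k\ge1$. The integrand for the $y$-component of the operator in [1] is
$$\sum_{i=0}^k\frac{(-1)^{k-i}}{i+1}\binom ki D_x^i\big(u\,v_{(2k-i)x}\big)$$
plus the same expression with $u$ and $v$ exchanged. The flux therefore contains $u\,v_{2kx}$ with coefficient $(-1)^k/(2k+2)$. The order in $x$ has doubled.

**Example 3**: A conservation law of the Benjamin–Bona–Mahony (BBM) equation is
$$f=(u^2+2u_{xt})(u_t-uu_x-u_{xxt}).$$
The standard operator gives a flux with 17 terms [4].

**Example 4**: A conservation law of the Toda lattice, with continuous $t$ and discrete $n$, is
$$f=u_n(\dot u_n-v_{n-1}+v_n)+\big(\dot v_n-v_n(u_n-u_{n+1})\big).$$

## 3 Key Definitions

Each independent variable $x_1,\dots,x_p$ is either *continuous*, ranging over an open interval, or *discrete*, ranging over $\mathbb Z$. The jet variables are $u^\alpha_J$, with $1\le\alpha\le N$ and $J=(J_1,\dots,J_p)$. The entry $J_i$ counts derivatives if $x_i$ is continuous, and shifts of either sign if $x_i$ is discrete. We call $J_i$ the *level* of $u_J^\alpha$ in direction $i$.

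**Definition**: A *differential function* is a smooth function of $\mathbf x$ and finitely many jet variables, defined for $|u^\alpha_J|<R$, where $0<R\le\infty$. The space $\mathcal A$ consists of those that vanish when all jet variables are zero.

A term that depends only on $\mathbf x$ can be integrated or summed directly, so we work in $\mathcal A$. In the continuous case, the results apply near any jet at which $f$ is smooth: subtract from $\mathbf u$ a polynomial with that jet.

**Definition**: For continuous $x_i$, $D_i$ is the total derivative. For discrete $x_i$, $D_i=T_i-I$, where $T_i$ is the shift. We put $\operatorname{Div}\mathbf F=\sum_iD_iF_i$. Two functions are *equivalent*, $f\sim g$, if $f-g=\operatorname{Div}\mathbf F$ with all $F_i\in\mathcal A$.

**Definition**: We write $\operatorname{ord}_if\le k$ if $f$ involves only the levels $0,\dots,k$ in direction $i$. For $f\in\mathcal A$, $\operatorname{ord}_if\le-1$ means $f=0$. The *total order* of $f$ is the largest number of derivatives on any of its jet variables.

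**Example**: The function $u_xu_yu_{xy}$ has order 1 in $x$, order 1 in $y$, and total order 2.

## 4 Tools from the Calculus of Variations

### 4.1 Variational Derivative and Partial Euler Operators

The material in this subsection is standard [2, 4, 5]. Put $\mathcal D_m=D_m$ and $\mathcal D_m^*=-D_m$ for continuous $x_m$. Put $\mathcal D_m=T_m$ and $\mathcal D_m^*=T_m^{-1}$ for discrete $x_m$. Integration and summation by parts read
$$g\,\mathcal D_mh-h\,\mathcal D_m^*g=D_m(hg)\quad\text{or}\quad D_m(h\,T_m^{-1}g),\tag{1}$$
respectively.

**Definition**: The *variational derivative* $\mathbf Q=\mathcal L(f)$ has components $Q_\alpha=\sum_J\mathcal D_J^*\,\partial f/\partial u^\alpha_J$, where $\mathcal D_J^*=\prod_m(\mathcal D_m^*)^{J_m}$.

The operator $\mathcal L$ annihilates divergences. For an auxiliary copy $\mathbf v$ of $\mathbf u$, write $g'[\mathbf v]=\sum v^\alpha_J\,\partial g/\partial u^\alpha_J$. By (1), $f'[\mathbf v]\sim\mathbf v\cdot\mathbf Q$. Setting $\mathbf v=\mathbf u$ and integrating along rays gives
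$$f\sim L:=\int_0^1\mathbf u\cdot\mathbf Q[\lambda\mathbf u]\,d\lambda.\tag{2}$$
Here $[\lambda\mathbf u]$ means that every $u_J^\alpha$ is multiplied by $\lambda$. Symmetry of second derivatives gives $\mathbf v\cdot\mathbf Q'[\mathbf z]\sim\mathbf z\cdot\mathbf Q'[\mathbf v]$. Taking the variational derivative with respect to $\mathbf z$ yields the Helmholtz condition
$$Q_\beta'[\mathbf v]=\sum_{\alpha,J}\mathcal D_J^*\Big(v^\alpha\frac{\partial Q_\alpha}{\partial u^\beta_J}\Big).\tag{3}$$

For the rest of Section 4, fix a direction $i$. Write $w^a_j$ for the jet variables of level $j$. Here $a=(\alpha,J')$, and $J'$ is $J$ without its $i$th entry.

**Definition**: The *partial Euler operators* are $E_a=\sum_j(\mathcal D_i^*)^j\,\partial/\partial w^a_j$. For continuous $x_i$ we also put
$$E_{a,j}=\sum_{l\ge j}(-D_i)^{l-j}\frac{\partial}{\partial w^a_l}.$$

Thus $Q_\alpha=\sum_{J'}\mathcal D_{J'}^*E_{(\alpha,J')}f$. For continuous $x_i$, the relation $[\partial/\partial w_l^a,D_i]=\partial/\partial w_{l-1}^a$ gives
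$$E_aD_i=0,\qquad E_{a,j+1}D_i=\partial/\partial w^a_j.\tag{4}$$

### 4.2 Continuous and Discrete Homotopy Operators

**Definition**: Let $x_i$ be continuous. The substitution $Z_j(\lambda)$ keeps the levels below $j$, multiplies level $j$ by $\lambda$, and sets the levels above $j$ to zero. The *continuous homotopy operator in direction $i$* is
$$H_if=\sum_{j\ge0}\int_0^1Z_j(\lambda)\,N_jf\,\frac{d\lambda}{\lambda},\qquad N_jf=\sum_aw^a_j\,E_{a,j+1}f.\tag{5}$$

The sums are finite, and the factor $w^a_j$ cancels $1/\lambda$. The sum of the $N_jf$ is the 1D integrand of [3]. For $f\in D_i\mathcal A$, formula (5) is Hydon's line integral [4] along a particular broken path. For other $f$ the path matters, and this choice gives properties (b) and (c) below.

**Definition**: Let $x_i$ be discrete. The substitution $Y_j$ sets all levels below $j$ to zero. The *discrete homotopy operator in direction $i$* is
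$$H_if=\sum_{j\in\mathbb Z}S_j\,(Y_j-Y_{j+1})f,\qquad S_j=\frac{I-T_i^{-j}}{T_i-I}.\tag{6}$$

Each $S_j$ is a Laurent polynomial in $T_i$. For instance, $S_{-1}=-I$, $S_0=0$, and $S_j=T_i^{-1}+\dots+T_i^{-j}$ for $j>0$. Telescoping substitutions of this kind are known from conservation laws of cellular automata [15].

In both cases we put $P_i=I-D_iH_i$.

**Lemma 1**: *The linear operators $H_i,P_i:\mathcal A\to\mathcal A$ have the following properties.*

*(a) $H_iD_i=I$ and $P_iD_i=0$.*

*(b) If $\operatorname{ord}_if\le k$, then $\operatorname{ord}_iH_if\le k-1$ and $\operatorname{ord}_iP_if\le k$.*

*(c) For $m\ne i$, they commute with $D_m$ and introduce no new level in direction $m$.*

**Proof**: Let $x_i$ be continuous. By (4),
$$\lambda^{-1}Z_j(\lambda)N_jD_iG=\frac{d}{d\lambda}Z_j(\lambda)G.$$
Since $Z_j(0)=Z_{j-1}(1)$ and $Z_0(0)G=0$, the sum in (5) telescopes to $G$. This proves (a). If $\operatorname{ord}_if\le k$, then $N_jf=0$ for $j\ge k$, and $Z_j(\lambda)$ removes all levels above $j$. This proves (b).

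The substitution $Z_j(\lambda)$ multiplies each variable by a number that depends only on its level in direction $i$. Hence it commutes with $D_m$. A shift $T_m$ permutes the indices $a$, so it commutes with $N_j$. For continuous $x_m$,
$$E_{a,j+1}D_m=D_mE_{a,j+1}+E_{a-e_m,j+1},$$
where $e_m$ is the unit multi-index and the last term is absent if $J_m=0$. Reindexing gives
$$N_jD_mf=\sum_a\big(w_j^a\,D_mE_{a,j+1}f+w_j^{a+e_m}E_{a,j+1}f\big)=D_mN_jf.$$
Only indices $a$ that occur in $f$ occur in $H_if$. This proves (c).

Now let $x_i$ be discrete, and put $g_j=(Y_j-Y_{j+1})f$. Then $f=\sum_jg_j$. From $T_iY_j=Y_{j+1}T_i$ and $S_{j+1}T_i-S_j=I$ we get
$$H_i(T_i-I)f=\sum_j(S_{j+1}T_i-S_j)g_j=f.$$
If $\operatorname{ord}_if\le k$, only $g_0,\dots,g_k$ can be nonzero, and the levels of $g_j$ lie between $j$ and $k$. Hence the levels of $S_jg_j$ lie between $0$ and $k-1$. Finally, (c) holds for each $Y_j$ and for $T_i^{\pm1}$. ∎

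### 4.3 Order Reduction in One Direction

**Definition**: Let $s_i$ be the least nonnegative integer such that $\mathcal L(f)$ has no level above $s_i$ in direction $i$. Put $\kappa_i=\lceil s_i/2\rceil$ for continuous $x_i$, and $\kappa_i=s_i$ for discrete $x_i$.

When all variables are continuous, the next lemma is the result of Racskó [13]. We include a proof that also covers discrete and mixed systems.

**Lemma 2**: *Every $f\in\mathcal A$ is equivalent to some $g\in\mathcal A$ with $\operatorname{ord}_ig\le\kappa_i$.*

**Proof**: Let $x_i$ be continuous, and take $L$ from (2). Then
$$L'[\mathbf v]=\int_0^1\big(\mathbf v\cdot\mathbf Q+\mathbf u\cdot\mathbf Q'[\mathbf v]\big)[\lambda\mathbf u]\,d\lambda.$$
By (3) and (1), modulo the image of $D_i$ we may replace $\mathbf u\cdot\mathbf Q'[\mathbf v]$ by
$$\sum_{\alpha,\beta,J}u^\beta_{J_ie_i}\,\mathcal D^*_{J'}\Big(v^\alpha\frac{\partial Q_\alpha}{\partial u^\beta_J}\Big).$$
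So $L'[\mathbf v]$ is congruent to a sum $\sum_av^aC_a$, where the $v^a$ are the variables of $\mathbf v$ of level 0, and the $C_a$ are free of $\mathbf v$ with $\operatorname{ord}_iC_a\le s_i$. It is also congruent to $\sum_av^aE_aL$. Applying the partial Euler operator for $v^a$ gives $E_aL=C_a$.

Start with $g=L$, and suppose that $\operatorname{ord}_ig\le k$ with $k>\kappa_i$. Then $s_i\le2k-2$. The derivative of $E_ag$ with respect to $w^b_{2k}$ is $(-1)^k\partial^2g/\partial w_k^a\partial w_k^b$, and it vanishes. Hence $g=\sum_aA_aw_k^a+B$, where $A_a$ and $B$ have order at most $k-1$. The derivative of $E_ag$ with respect to $w^b_{2k-1}$ is then
$$(-1)^k\Big(\frac{\partial A_a}{\partial w^b_{k-1}}-\frac{\partial A_b}{\partial w^a_{k-1}}\Big),$$
and it also vanishes. By the Poincaré lemma, $A_a=\partial G/\partial w^a_{k-1}$ for some $G\in\mathcal A$ with $\operatorname{ord}_iG\le k-1$. The function $g-D_iG$ has order at most $k-1$ and the same partial Euler expressions as $g$. Repeat until $k=\kappa_i$.

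Now let $x_i$ be discrete. Let $Y(\lambda)$ set the negative levels to zero, multiply level 0 by $\lambda$, and keep the positive levels. With $j$ running over an interval that contains all levels of $f$,
$$P_if=(Y_0-Y_1)\sum_jT_i^{-j}f=\int_0^1Y(\lambda)\sum_aw_0^aE_af\,\frac{d\lambda}{\lambda}.$$
By (1), $\sum_aw_0^aE_af=\mathbf u\cdot\mathbf Q+\sum_{m\ne i}D_mG_m$, where every term of $G_m$ has a factor of level 0. Thus $Y(\lambda)G_m/\lambda$ is smooth. Since $Y(\lambda)$ commutes with $D_m$,
$$f\sim\int_0^1Y(\lambda)(\mathbf u\cdot\mathbf Q)\,\frac{d\lambda}{\lambda}.$$
The levels of this function lie between $0$ and $s_i$. ∎

## 5 Inverting Divergences and Removing Equivalent Terms

**Definition**: The *flux* and the *remainder* of $f\in\mathcal A$ are
$$F_i=H_iP_{i-1}\cdots P_1f\quad(1\le i\le p),\qquad r=P_p\cdots P_1f.\tag{7}$$

**Theorem 1**: *For every $f\in\mathcal A$ one has $f=\operatorname{Div}\mathbf F+r$, and the following hold.*

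*(a) Two functions are equivalent if and only if they have the same remainder. Moreover, $r=0$ if and only if $\mathcal L(f)=0$.*

*(b) If $\operatorname{ord}_jf\le k_j$ for all $j$, then*
$$\operatorname{ord}_iF_i\le k_i-1,\qquad\operatorname{ord}_jF_i\le k_j\quad(j\ne i).\tag{8}$$

*(c) If $r\neq0$, then $\operatorname{ord}_ir=\kappa_i$ for every $i$. No function equivalent to $f$ has a lower order, or a narrower range of shifts, in any direction.*

*(d) If $f=\operatorname{Div}\mathbf G$ and $\operatorname{ord}_jG_p\le l$, then $\operatorname{ord}_jF_p\le l$.*

**Proof**: We have $D_iF_i=(I-P_i)P_{i-1}\cdots P_1f$, and these terms sum to $f-r$.

(a) By Lemma 1,
$$P_p\cdots P_1D_m=P_p\cdots P_mD_mP_{m-1}\cdots P_1=0.$$
So equivalent functions have equal remainders. The converse follows from $f\sim r$. If $\mathcal L(f)=0$, then $f\sim0$ by (2), so $r=0$. If $r=0$, then $f$ is a divergence, so $\mathcal L(f)=0$.

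(b) This follows from Lemma 1(b) and (c).

(c) Fix $i$ and take $g$ from Lemma 2. By (a), $r=P_p\cdots P_1g$. Every factor preserves the bound $\operatorname{ord}_i\le\kappa_i$. The function $g$ depends on $i$, but $r$ does not, so $r$ satisfies all the bounds at once.

Conversely, let $h\sim f$, so that $\mathcal L(h)=\mathcal L(f)$. If $h$ has order $k$ in a continuous direction, then $s_i\le2k$. If its shifts in a discrete direction lie in $[a,b]$, then $s_i\le b-a$.

(d) As in (a), $P_{p-1}\cdots P_1f=D_pP_{p-1}\cdots P_1G_p$. Hence $F_p=P_{p-1}\cdots P_1G_p$, and Lemma 1 applies. ∎

The bounds (8) are optimal for every divergence. A flux satisfying them with $k_j-1$ in place of $k_j$ has a divergence of order at most $k_j-1$ in $x_j$. By (d), taking $x_p=t$ gives a density of least order in every variable, among all solutions of $\operatorname{Div}\mathbf F=f$.

**Example**: In any dimension, the Monge–Ampère expression $\det(u_{x_ix_j})$ is variational and has order 2 in each variable. It therefore has a Lagrangian of order 1 in each variable. In 2D,
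$$\mathcal L(u_xu_yu_{xy})=u_{2x}u_{2y}-u_{xy}^2.$$
There is no Lagrangian of total order 1, since the equation is not quasilinear.

## 6 Lowering the Total Order of the Flux

Formula (7) does not minimize the total order. We now correct the flux by a curl that keeps the bounds (8). All independent variables in this section are continuous.

**Theorem 2**: *Let $f\in\mathcal A$ be a nonzero divergence of total order $k$, with $\operatorname{ord}_jf\le k_j$ for all $j$. Then $f$ has a flux that satisfies (8) and has the least total order among all fluxes of $f$. This order is $k-1$ if $f$ is affine in its derivatives of order $k$, and $k$ otherwise.*

Without (8), such bounds on the total order belong to the classical theory [6, 7, 8]. The new assertion is that one flux satisfies all the bounds.

### 6.1 Division of Forms

We use forms $\omega=\sum_I\omega_I\,dx^I$ and the differential $d=\sum_idx^i\wedge D_i$.

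**Definition**: A form is *boxed* if $\operatorname{ord}_i\omega_I\le k_i$ for $i\in I$, and $\operatorname{ord}_i\omega_I\le k_i-1$ for $i\notin I$.

A flux of $f$ satisfying (8) is the same as a boxed $(p-1)$-form $\omega$ with $d\omega=f\,dx^1\wedge\dots\wedge dx^p$. We allow coefficients that also depend on copies $\mathbf v_1,\mathbf v_2,\dots$ of $\mathbf u$, whose levels count in the definition. For each copy put
$$\delta_a=\sum_{i,\alpha,J}v^\alpha_{a,J+e_i}\,dx^i\wedge\frac{\partial}{\partial v^\alpha_{a,J}}.$$
These operators anticommute and have square zero. Both $d$ and the $\delta_a$ preserve boxed forms.

We use the following theorem of Saito [14]. *Let $A$ be a Noetherian commutative ring, let $\theta_1,\dots,\theta_l\in A^p$, and let $\mathfrak a$ be the ideal generated by the coefficients of $\theta_1\wedge\dots\wedge\theta_l$. If $\gamma\in\Lambda^tA^p$ satisfies $\theta_1\wedge\dots\wedge\theta_l\wedge\gamma=0$ and $t<\operatorname{depth}_{\mathfrak a}A$, then $\gamma\in\sum_b\theta_b\wedge\Lambda^{t-1}A^p$.*

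**Lemma 3**: *Let $\psi$ be a boxed $q$-form, $q<p$, that is linear in each of $\mathbf v_1,\dots,\mathbf v_n$, $n\ge1$. Suppose that $\mathbf v_a$ occurs only with total order $c_a$, and that $\delta_a\psi=0$ for all $a$. Then*
$$\psi=\delta_1\cdots\delta_nG,$$
*where $G$ is boxed, is linear in each $\mathbf v_a$, and contains $\mathbf v_a$ only with total order $c_a-1$. In particular, $\psi=0$ if $n>q$. Of the remaining variables, $G$ involves only those of $\psi$, and it is homogeneous in any group of them in which $\psi$ is homogeneous, with the same degree.*

**Proof**: First suppose that $\psi$ depends only on the $\mathbf v_a$. Fix their component indices and replace $v_{a,J}$ by $\prod_i\xi_{ai}^{J_i}$. Then $\delta_a$ becomes the wedge product with $\sum_i\xi_{ai}\,dx^i$.

Introduce new variables $t_{ai}$ and grade by $\mathbb Z^{np}$, with
$$\deg\xi_{ai}=\deg t_{ai}=e_{ai},\qquad\deg dx^i=-\sum_ae_{ai}.$$
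Setting all $t_{ai}=1$ is injective on forms of any fixed degree. It maps the forms of degree $\mu=\sum_{a,i}(k_i-1)e_{ai}$ onto the boxed forms. Let $\tilde\psi$ be the form of degree $\mu$ that corresponds to $\psi$, and put
$$\theta_b=\sum_{i=1}^p\xi_{bi}\Big(\prod_{a\ne b}t_{ai}\Big)dx^i.$$
Each $\theta_b$ has degree zero, so $\delta_b\psi=0$ implies $\theta_b\wedge\tilde\psi=0$.

Let $l\le\min(n,p)$. For a fixed nonzero $\lambda\in\mathbb C^l$, the equation $\sum_{b\le l}\lambda_b\theta_b=0$ consists of $p$ nontrivial polynomial equations in disjoint sets of variables. Its solution set has codimension $p$. Letting $\lambda$ vary in $\mathbb P^{l-1}$, we see that $\theta_1\wedge\dots\wedge\theta_l$ vanishes in codimension at least $p-l+1$. Polynomial rings are Cohen–Macaulay, so its coefficient ideal has depth at least $p-l+1$.

Suppose inductively that $\tilde\psi=\theta_1\wedge\dots\wedge\theta_{l-1}\wedge\gamma$. Then $\theta_1\wedge\dots\wedge\theta_l\wedge\gamma=0$, and $\gamma$ is a $(q-l+1)$-form with $q-l+1\le p-l$. By Saito's theorem, $\tilde\psi$ is divisible by $\theta_1\wedge\dots\wedge\theta_l$. If $l$ reaches $q+1$, this means $\tilde\psi=0$. In all cases $\tilde\psi=\theta_1\wedge\dots\wedge\theta_n\wedge\tilde G$. Take the component of $\tilde G$ of degree $\mu$ and set $t_{ai}=1$. Then take the component of degree $c_a-1$ in each vector $\xi_a$. This gives $G$.

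If $\psi$ is divisible by $dx^K$ for a set $K$ of directions, then $G$ can be chosen divisible by $dx^K$. To see this, write $\psi=dx^K\wedge\psi'$ with $\psi'$ free of the $dx^i$, $i\in K$. Apply the argument in the directions outside $K$, to each coefficient of $\psi'$ as a polynomial in the $\xi_{ai}$, $i\in K$. This is allowed because $q-|K|<p-|K|$. The spaces involved have finite dimension, so for each $K$ we can choose a linear map $\psi\mapsto G$.

In the general case, let $V_i$ set to zero those remaining variables that have level $k_i$ in direction $i$. Write
$$\psi=\sum_K\psi_K,\qquad\psi_K=\prod_{i\in K}(I-V_i)\prod_{i\notin K}V_i\,\psi.$$
Each $\psi_K$ is annihilated by all $\delta_a$. Since $\psi$ is boxed, $\psi_K$ is boxed and divisible by $dx^K$. Apply the linear map for $K$, treating the remaining variables as parameters. The result is divisible by $dx^K$, and its parameters have level below $k_i$ for $i\notin K$. So it is boxed. Summing over $K$ gives $G$, and the last assertion is clear from the construction. ∎

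### 6.2 Removing the Highest Derivatives

**Lemma 4**: *Let $\omega$ be a boxed $q$-form, $q<p$, with coefficients in $\mathcal A$ of total order at most $m$, where $m\ge1$. Suppose that $d\omega$ has total order at most $m$ and is affine in the variables of total order $m$. Then $\omega-dG$ has total order at most $m-1$ for some boxed form $G$ with coefficients in $\mathcal A$.*

**Proof**: Call a variable of $\mathbf u$ or of a copy *high* if its total order is $m$, and *middle* if its total order is $m-1$. Write $d=\delta_++\delta+d_0$, where $\delta_+$ differentiates the high variables and $\delta$ the middle ones. Both preserve boxed forms, and
$$\delta^2=0,\qquad\delta\delta_++\delta_+\delta=0.$$
The hypothesis gives $\delta_+\omega=0$. For a copy $\mathbf v$ put
$$\partial^{\,l}_{\mathbf v}=\sum_{\alpha,\,|J|\ge l}v^\alpha_J\frac{\partial}{\partial u^\alpha_J}.$$
These operators also preserve boxed forms. The operator $\partial_{\mathbf v}^{\,m}$ commutes with $\delta_+$, and $\partial_{\mathbf v}^{\,m-1}$ commutes with both $\delta$ and $\delta_+$.

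**Step 1: Isolate the leading part.** The form $\partial^{\,m}_{\mathbf v_1}\cdots\partial^{\,m}_{\mathbf v_p}\omega$ is annihilated by $\delta_+$. Collecting the terms in which $\mathbf v_a$ has order $m+1$ shows that it is annihilated by each $\delta_a$. It vanishes by Lemma 3, since $p>q$. So $\omega$ is a polynomial in the high variables.

Let $\varphi$ be its homogeneous part of highest degree $\rho$, and assume $\rho\ge1$. Then $\varphi$ is boxed and $\delta_+\varphi=0$. Also $\delta\varphi=0$, because this is the part of $d\omega$ of degree $\rho+1\ge2$. It suffices to find a boxed $G$ of total order at most $m$, of degree $\rho-1$ in the high variables, with
$$\delta_+G=0,\qquad\delta G=\varphi.\tag{9}$$
Indeed, $\omega-dG=\omega-\varphi-d_0G$ then satisfies the same hypotheses with a smaller $\rho$.

**Step 2: Lower one copy at a time.** Call a form *admissible* if:

- it is boxed, has total order at most $m$, and is annihilated by $\delta_+$;
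- it is a homogeneous polynomial in the high variables;
- it is linear in each of $\mathbf v_1,\dots,\mathbf v_n$ and involves only their middle and high variables.

Let $\psi$ be an admissible $q$-form of degree $\rho$ with $\delta\psi=0$. We claim that
$$\psi=\delta\Gamma+\psi',\tag{10}$$
where $\Gamma$ is admissible of degree $\rho-1$ and no $\mathbf v_a$ is high in $\psi'$.

Suppose that none of $\mathbf v_1,\dots,\mathbf v_{b-1}$ is high in $\psi$. Split $\psi$ into pieces according to the set $B$ of those $a$ for which $\mathbf v_a$ is high. Let $\chi$ be a piece with $b\in B$. It has degree $\sigma=\rho-|B|$ in the high variables of $\mathbf u$. Introduce $\sigma$ further copies and put
$$\hat\chi=\frac1{\sigma!}\,\partial^{\,m}_{\mathbf v_{n+1}}\cdots\partial^{\,m}_{\mathbf v_{n+\sigma}}\chi.$$
Setting the new copies equal to $\mathbf u$ recovers $\chi$.

Now separate terms according to the total orders of the copies. The equation $\delta_+\psi=0$ gives $\delta_a\hat\chi=0$ for $a\in B$ and for $a>n$. The equation $\delta\psi=0$ gives $\delta_a\hat\chi=0$ for $a<b$. Apply Lemma 3 to all of these copies. It yields a boxed form $\hat\Gamma$ such that $\hat\chi=\delta_b\hat\Gamma$, and $\delta_a\hat\Gamma=0$ for each of the other copies just listed.

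Set the new copies equal to $\mathbf u$ in $\hat\Gamma$, and call the result $\Gamma_\chi$. It is admissible of degree $\rho-1$. Moreover, $\delta\Gamma_\chi$ equals $\chi$ plus terms in which $\mathbf v_1,\dots,\mathbf v_b$ are all middle. Subtract $\delta\Gamma_\chi$ from $\psi$ for every such piece. The result is admissible, is annihilated by $\delta$, and has none of $\mathbf v_1,\dots,\mathbf v_b$ high. Induction on $b$ proves (10).

There are two cases in which $\psi'=0$.

- Suppose $n=p$. The equation $\delta\psi'=0$ gives $\delta_a\psi'=0$ for all $a$, and Lemma 3 applies.
- Suppose that $\psi$ is free of the middle and high variables of $\mathbf u$. Then so is $\psi'$. It has degree $\rho\ge1$ in the high variables but contains none of them.

**Step 3: Reassemble.** Put $\varphi_n=\partial^{\,m-1}_{\mathbf v_1}\cdots\partial^{\,m-1}_{\mathbf v_n}\varphi$. This form is admissible and $\delta\varphi_n=0$. Let $M_\lambda$ multiply the variables of $\mathbf u$ of total order at least $m-1$ by $\lambda$. Since $M_0\varphi=0$, Taylor's formula reads
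$$\varphi=\Big[\sum_{n=1}^{p-1}\frac{M_0\varphi_n}{n!}+\int_0^1\frac{(1-\lambda)^{p-1}}{(p-1)!}\,M_\lambda\varphi_p\,d\lambda\Big]_{\mathbf v_1=\dots=\mathbf v_p=\mathbf u}.$$
By Step 2, $M_0\varphi_n=\delta\Gamma_n$ for $n<p$, and $\varphi_p=\delta\Gamma_p$. Replace $M_0\varphi_n$ by $\Gamma_n$ and $\varphi_p$ by $\Gamma_p$ in the formula, and call the result $G$. Both $M_\lambda$ and the substitution $\mathbf v_a=\mathbf u$ commute with $\delta$ and $\delta_+$ and preserve boxed forms. Hence $G$ is boxed, vanishes at $\mathbf u=0$, and satisfies (9). ∎

**Proof of Theorem 2**: Theorem 1 gives a boxed $(p-1)$-form whose differential is $f\,dx^1\wedge\dots\wedge dx^p$. Apply Lemma 4 as long as its total order exceeds $k$. If $f$ is affine in its derivatives of order $k$, apply the lemma once more with $m=k$.

Conversely, every flux of $f$ has total order at least $k-1$. The divergence of a flux of total order $k-1$ is affine in the derivatives of order $k$. ∎

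The correction uses only differentiation, linear algebra, and integrals over $[0,1]$.

For mixed systems, the bounds (8) and total order at most $k$ can also be achieved together. Number the discrete variables first, since (6) raises no order of differentiation. Then apply Theorem 2 to the remaining continuous divergence, regarding the finitely many shifted fields as separate dependent variables.

**Example**: For $f=D_y(u_{2x}v_{2y})$, formula (7) gives the flux $(u_{xy}v_{2y}+u_xv_{3y},\,-u_xv_{xyy})$. Its leading part is
$$\varphi=u_x(v_{xyy}\,dx+v_{3y}\,dy)=\delta(u_xv_{2y}).$$
Subtracting $d(u_xv_{2y})$ leaves the flux $(0,u_{2x}v_{2y})$, of total order 2.

**Example**: Theorem 2 has no analogue for remainders. The function $g=u_{2x}u_{2y}^2$ has total order 2. It is equivalent to $h=-2u_xu_{2y}u_{xyy}$, which has order 1 in $x$. Suppose that an equivalent function $\tilde h$ had both properties. By (8),
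$$h-\tilde h=D_xF_1+D_yF_2,\qquad\operatorname{ord}_xF_1\le0,\quad\operatorname{ord}_yF_2\le1.$$
Then $D_xF_1$ is affine in $(u_x,u_{xyy})$, and $D_yF_2$ is affine in $(u_{2y},u_{xyy})$. The derivative $\partial^3/\partial u_x\,\partial u_{2y}\,\partial u_{xyy}$ is therefore zero on the right-hand side. On the left-hand side it equals $-2$, a contradiction.

## 7 Discrete Homotopy Operator for Rational Functions

Let all $x_i$ be discrete, and let $f$ be a rational function of the jet variables with constant coefficients. Setting a variable to zero may now be impossible.

**Definition**: For a jet variable $y$, let $C_yf$ be the constant term of the Laurent expansion of $f$ in $y$ at $0$. Given a direction $i$, order the variables lexicographically by $(J_i,J',\alpha)$. Redefine $Y_j$ to apply $C_y$ to all variables of level below $j$, in increasing order. Define $H_i$ by (6), and put $P_i=I-D_iH_i$.

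**Theorem 3**: *Formula (7) gives rational $\mathbf F$ and $r$ with $f=\operatorname{Div}\mathbf F+r$. The bounds in Theorem 1(b) hold, and $\operatorname{ord}_ir\le s_i$ for all $i$. The remainder is constant if and only if $\mathcal L(f)=0$. It is zero if and only if $f$ is the divergence of a rational flux with constant coefficients.*

**Proof**: Each $C_y$ is linear, removes $y$, introduces no variable, and commutes with differentiation in the other variables. The ordering is invariant under shifts. The proof of Lemma 1 therefore applies, except that $H_iD_iG$ equals $G$ only up to a constant. This still gives $P_iD_i=0$. So the decomposition and (8) hold, and $r$ depends only on the class of $f$ modulo rational divergences. A constant is its own remainder.

Fix $i$. Let $C_{<y}$ eliminate, in increasing order, the variables that precede $y$. Choose a finite set $B$ containing all shifts in $f$. For some constant $c$,
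$$f=c+\sum_y(I-C_y)C_{<y}f,$$
where $y$ runs over the $u_J^\alpha$ with $J\in B$. Shifting each term by $-J$ shows that $f$ is equivalent to $c+\sum_\alpha L_\alpha$, where
$$L_\alpha=(I-C_y)C_{<y}\sum_{J\in B}T^{-J}f,\qquad y=u^\alpha_0.$$
The function $L_\alpha$ has no negative level in direction $i$. It satisfies $C_yL_\alpha=0$ and $\partial L_\alpha/\partial y=C_{<y}Q_\alpha$.

Let $z$ be a variable of level above $s_i$. Then $\partial L_\alpha/\partial z$ is free of $y$ and has zero constant term in $y$, so it vanishes. Thus $\operatorname{ord}_iL_\alpha\le s_i$, and the same bound follows for $r$. If $\mathbf Q=0$, the same argument gives $L_\alpha=0$, so $r=c$. Conversely, a constant remainder implies $\mathbf Q=0$. ∎

**Example**: The function $f=u_{n+2}/u_{n+1}-u_{n+1}/u_n$ is singular at the origin and unchanged by scaling. Here $Y_1f=u_{n+2}/u_{n+1}$ and $Y_2f=0$. Formula (6) gives the flux $u_{n+1}/u_n$.

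## 8 Application: Conservation Laws of Nonlinear PDEs and Lattices

### 8.1 A Divergence in 2D

For Example 1, take $x_1=x$ and $x_2=y$. Then $N_1f=-u_xv_y$ and $Z_0(1)N_0f=uv_y-u_yv$. Formula (7) gives
$$F_1=-u_xv_y+\tfrac12(uv_y-u_yv),\qquad F_2=u_xv_x+\tfrac12(u_xv-uv_x).$$
This flux has 6 terms instead of 11. A flux with 4 terms exists [1], so (7) does not always minimize the number of terms.

### 8.2 The BBM Equation

**Step 1: Integrate in $x$.** For Example 3,
$$N_1f=-u^2u_{xt}-2u_{xt}^2,\qquad Z_0(1)N_0f=2u_t^2-u^4.$$
Hence
$$F_1=u_t^2-\tfrac14u^4-u^2u_{xt}-u_{xt}^2.$$

**Step 2: Integrate in $t$.** What remains is $P_1f=u^2u_t$, so the density is $F_2=\tfrac13u^3$.

This is the minimal five-term inversion recorded in [4].

### 8.3 The Toda Lattice

**Step 1: Sum in $n$.** Example 4 expands to $f=u_n\dot u_n+\dot v_n-u_nv_{n-1}+u_{n+1}v_n$. Since $(Y_{-1}-Y_0)f=-u_nv_{n-1}$ and $Y_1f=0$, formula (6) gives the flux $u_nv_{n-1}$.

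**Step 2: Integrate in $t$.** What remains is $u_n\dot u_n+\dot v_n$, so the density is $\tfrac12u_n^2+v_n$.

## 9 Conclusion

Contracting the jet variables one level at a time gives homotopy operators that can be applied successively in any number of continuous and discrete directions. They produce a flux and a canonical remainder of optimal order in every independent variable. For continuous divergences, a further curl makes the total order optimal as well. On lattices, no integration is needed and rational input gives rational output.

These results concern orders. They do not minimize the number of terms, and for non-polynomial input the integrals in the continuous directions need not be elementary.
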